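\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,geometry,tikz-cd}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\VV}{\mathcal{V}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\iL}{\mathrm{iL}}
\newcommand{\at}{\mathrm{at}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\PrL}{\mathrm{Pr}^{\LL}}
\newcommand{\PrLV}{\mathrm{Pr}^{\LL}_{\VV}}
\newcommand{\PriLV}{\mathrm{Pr}^{\iL}_{\VV}}
\newcommand{\CatV}{\mathrm{Cat}^{\VV}}
\newcommand{\CATV}{\widehat{\mathrm{Cat}}{}^{\VV}}
\newcommand{\PV}{\mathcal{P}^{\VV}}
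\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\LMod}{LMod}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator*{\colim}{colim}

\title{A Short Proof of the Naturality of the\\ Enriched Yoneda Embedding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Ben-Moshe's theorem that Hinich's enriched Yoneda
embedding is the unit of a partial adjunction, and of an adjunction between
enriched presheaves and atomic objects. The universal property of enriched
presheaves, which the original proof imports, is proved along the way. It
follows from one observation: there is an explicit functor which corepresents
evaluation both before and after restriction along the Yoneda embedding.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Overview}

\subsubsection{The Two Adjunctions}

Our aim is to prove the naturality theorem of \cite{BM} directly from the basic
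constructions of enriched category theory. All categories are
$\infty$-categories, and $\VV$ is a presentably monoidal category, with no
symmetry assumed. We put $\PrLV := \LMod_\VV(\PrL)$, and write
$\CatV \subset \CATV$ for the categories of small and of large $\VV$-enriched
categories.

Heine \cite{Hei} constructs a functor $\chi\colon \PrLV \to \CATV$, which regards
a tensored category as an enriched one. Hinich \cite{Hin} associates with each
$\CC_0 \in \CatV$ a category of presheaves $\PV(\CC_0) \in \PrLV$ and a Yoneda
embedding $y\colon \CC_0 \to \PV(\CC_0)$. The following is \cite[Theorem A]{BM}.

\begin{theorem}[Section \ref{sec-nat}]\label{A}
The categories $\PV(\CC_0)$ assemble into a functor $\PV\colon \CatV \to \PrLV$,
and Hinich's embeddings into a natural transformation
$y\colon \mathrm{id}|_{\CatV} \Rightarrow \chi\PV$. This transformation exhibits
$\PV$ as a partial left adjoint of $\chi$. That is, for $\CC_0 \in \CatV$ and
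$\DD \in \PrLV$, the map
\begin{equation}\label{partial}
\hom^\LL_\VV(\PV(\CC_0), \DD) \to \hom_\VV(\CC_0, \chi(\DD)),
\qquad L \mapsto \chi(L) \circ y
\end{equation}
is an isomorphism.
\end{theorem}

Let $\PriLV \subset \PrLV$ be the wide subcategory of internally left adjoint
functors, and let $\DD^\at \subset \chi(\DD)$ be the full $\VV$-subcategory of
atomic objects (Definition \ref{atomic}). The following is \cite[Theorem B]{BM}.

\begin{theorem}[Section \ref{sec-at}]\label{B}
The partial adjunction restricts to an adjunction
\[
\PV\colon \CatV \rightleftarrows \PriLV :\! (-)^\at
\]
whose unit is the Yoneda embedding.
\end{theorem}

\subsubsection{The Universal Property}

The substance of both theorems is the universal property of $y$. We prove it in
a form whose hypotheses can be checked on objects.

\begin{theorem}[Section \ref{sec-univ}]\label{C}
Let $\CC_0 \in \CatV$ and $\CC \in \PrLV$, and let $j\colon \CC_0 \to \CC$ be a
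fully faithful $\VV$-functor. Assume that the objects $j(x)$ are atomic, and that
the functors $\hom^\VV(j(x), -)$ are jointly conservative. Then, for every
$\DD \in \PrLV$, restriction is an equivalence
\[
j^*\colon \Fun^\LL_\VV(\CC, \DD) \to \Fun_\VV(\CC_0, \DD).
\]
\end{theorem}

The idea is to consider, for $x \in \CC_0$ and $d \in \DD$, the functor
\[
K := \hom^\VV(j(x), -) \otimes d\colon \CC \to \DD.
\]
Since $j(x)$ is atomic, a map $K \to L$ is the same as a map $d \to L(j(x))$.
Since $j$ is fully faithful, $j^*K$ is the free $\VV$-functor
$\CC_0(x, -) \otimes d$, so a map $j^*K \to F$ is the same as a map $d \to F(x)$.
These two facts force the right adjoint of $j^*$ to be its inverse.

\subsection{Relation to Previous Work}

In \cite{BM}, Theorem \ref{A} is deduced from Hinich's universal property
\cite[6.4.4]{Hin2}, and Theorem \ref{B} uses in addition weighted colimits and a
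study of adjunctions in several $2$-categories. Hinich's proof goes through a
comparison with Lurie's model of enrichment, relative tensor products, bar
resolutions of presheaves and operadic Kan extensions. The step that he singles
out as difficult \cite[\S1.4]{Hin2} is to recover a $\VV$-functor from its
extension to presheaves. Here that step is the square \eqref{square}. The
$2$-categorical results of \cite[\S4]{BM} are neither used nor reproved.

Heine \cite[Theorem 5.1]{Hei} and Berman \cite[Theorems 1.6 and 1.7]{Ber} prove
universal properties for their own constructions of the embedding. Berman does
so through the Barr--Beck theorem and a duality between presheaves and
copresheaves. Ramzi \cite[Observation 1.28]{Ram} recognizes atomically generated
categories as presheaf categories, taking the universal property as input.
Reutter and Zetto \cite{RZ} obtain a related characterization from a monadicity
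theorem in $\PrLV$. The classical counterpart is \cite[Theorem 5.26]{Kel}.

The strategy of comparing two categories through their free objects is Lurie's
\cite[Corollary 4.7.3.16]{HA}, and the one-object case of the universal property
is his \cite[Theorem 4.8.4.1]{HA}. Hinich uses this strategy for a different
comparison in \cite[\S3.3]{Hin2}, and to our recollection it also underlies
Heine's proof. Our simplification is to apply it to $j^*$ itself, one object at
a time, with atomicity supplying the free objects of the source. As a result no
extension functor, monad or duality datum has to be constructed, and no coherent
structures have to be identified with each other.

The remaining ingredients are known, and we include their proofs. Lemmas
\ref{free} and \ref{yoneda} are forms of the Yoneda lemma, as in
\cite{Hin, Ber, BM}. The point-wise construction of adjoints is folklore, and
Lemma \ref{small} follows \cite{BM}. The proof of Proposition \ref{criterion} is
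Ramzi's \cite[Lemma 1.30 and Corollary 1.31]{Ram}.

\section{Generalities on Enriched Categories}

This section fixes notation and lists everything that we quote. Apart from
standard results of \cite{HTT, HA}, this consists of the definitions of
$\VV$-functors and presheaves, the defining property \eqref{chi} of $\chi$, and
two point-wise properties of $y$.

\subsection{Tensored Categories}

For $\CC, \DD \in \PrLV$, let $\Fun^\LL_\VV(\CC, \DD)$ be the category of
$\VV$-linear colimit preserving functors, and $\hom^\LL_\VV(\CC, \DD)$ its space
of objects. This category is presentable, and its colimits and isomorphisms are
point-wise. Indeed, resolving $\CC$ by free modules writes it as the totalization
of $\Fun^\LL(\VV^{\otimes \bullet} \otimes \CC, \DD)$, which is a limit in $\PrL$
\cite[Propositions 5.5.3.8 and 5.5.3.13]{HTT}.

Evaluation at $\unit$ is an equivalence $\Fun^\LL_\VV(\VV, \CC) \cong \CC$. We
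denote the functor corresponding to $c \in \CC$ and its right adjoint by
\[
t_c := - \otimes c\colon \VV \to \CC,
\qquad
h_c := \hom^\VV(c, -)\colon \CC \to \VV.
\]
Note that $L t_c \cong t_{Lc}$ for every $L\colon \CC \to \DD$ in $\PrLV$.

The right adjoint $R$ of such an $L$ is lax $\VV$-linear, and the unit and counit
are $\VV$-linear transformations. This is \cite[Corollary 7.3.2.7]{HA} for the
operad of left modules, see also \cite[Example 7.3.2.8 and Remark 7.3.2.9]{HA}.
The structure maps of $R$ are the \emph{projection maps}
$v \otimes Rd \to R(v \otimes d)$, adjoint to
$L(v \otimes Rd) \cong v \otimes LRd \to v \otimes d$. The projection map of a
composite $R'R$ of such right adjoints is
\begin{equation}\label{proj}
v \otimes R'Rd \to R'(v \otimes Rd) \to R'R(v \otimes d).
\end{equation}

\begin{defn}\label{atomic}
A morphism $L$ of $\PrLV$ is \emph{internally left adjoint} if its right adjoint
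$R$ preserves colimits and has invertible projection maps, so that $R$ is again a
morphism of $\PrLV$. An object $c$ is \emph{atomic} if $t_c$ is internally left
adjoint.
\end{defn}

By \eqref{proj}, internally left adjoint functors are closed under composition.

\subsection{Enriched Functors}

Let $\CC_0 \in \CatV$ have space of objects $X$, and let $\DD \in \PrLV$. In
Hinich's model \cite[\S6.1]{Hin}, $\CC_0$ is an algebra in a monoidal category
acting on $\Fun(X, \DD)$, with
\[
(\CC_0 \otimes G)(z) = \colim_{w \in X} \CC_0(w, z) \otimes G(w),
\]
and the category of \emph{$\VV$-functors} is
$\Fun_\VV(\CC_0, \DD) := \LMod_{\CC_0}(\Fun(X, \DD))$. In particular, a
$\VV$-functor $F$ has \emph{action maps} $\CC_0(x, z) \otimes F(x) \to F(z)$. It
is \emph{fully faithful} if their adjoints $\CC_0(x, z) \to h_{F(x)}(F(z))$ are
isomorphisms.

As a category of modules, $\Fun_\VV(\CC_0, \DD)$ is presentable, and the
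evaluations $\ev_x\colon F \mapsto F(x)$ preserve colimits and are jointly
conservative \cite[Corollaries 4.2.3.2, 4.2.3.5 and 4.2.3.7]{HA}. There is a
composition functor
\[
\Fun^\LL_\VV(\CC, \DD) \times \Fun_\VV(\CC_0, \CC) \to \Fun_\VV(\CC_0, \DD),
\]
where $LF$ is obtained by applying $L$ to the values and the action maps of $F$.

The enriched category $\chi(\DD)$ has the same objects as $\DD$, and represents
$\VV$-functors into $\DD$. Namely, by \cite[Theorem 1.10]{Hei} there is an
isomorphism
\begin{equation}\label{chi}
\hom_\VV(\CC_0, \chi(\DD)) \cong \Fun_\VV(\CC_0, \DD)^\simeq,
\end{equation}
natural in $\CC_0$ and $\DD$ and compatible with values on objects. Here
$\hom_\VV$ is the mapping space in $\CATV$. We use \eqref{chi} to regard $y$ as a
morphism of $\CATV$.

\begin{defn}
A $\VV$-functor $F\colon \CC_0 \to \DD$ is \emph{free on} a map
$u\colon d \to F(x)$ if, for every $z \in X$, the composite
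\begin{equation}\label{freemap}
\CC_0(x, z) \otimes d \xrightarrow{\mathrm{id} \otimes u}
\CC_0(x, z) \otimes F(x) \to F(z)
\end{equation}
is an isomorphism.
\end{defn}

It is immediate that $LF$ is then free on $Lu$, for every $L$ in $\PrLV$.

\begin{lem}\label{free}
If $F$ is free on $u\colon d \to F(x)$, then for every
$G \in \Fun_\VV(\CC_0, \DD)$ the map
\[
\hom(F, G) \to \hom(d, G(x)), \qquad \varphi \mapsto \varphi_x \circ u
\]
is an isomorphism.
\end{lem}

\begin{proof}
Let $x_! d \in \Fun(X, \DD)$ be the left Kan extension of $d$ along
$x\colon \mathrm{pt} \to X$. The free module $\CC_0 \otimes x_! d$ corepresents
$G \mapsto \hom(d, G(x))$. Since $X_{x/}$ is contractible, its value at $z$ is
\[
\colim_{(x \to w) \in X_{x/}} \CC_0(w, z) \otimes d \cong \CC_0(x, z) \otimes d.
\]
The module map corresponding to $u$ is
$\CC_0 \otimes x_! d \to \CC_0 \otimes F \to F$, and its value at $z$ is
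\eqref{freemap}. Thus it is an isomorphism exactly when $F$ is free on $u$.
\end{proof}

\subsection{Presheaves and the Yoneda Embedding}

The category of presheaves is $\PV(\CC_0) := \Fun_{\VV^\rev}(\CC_0^\op, \VV)$, so
the previous subsection applies to it with $\VV^\rev$ in place of $\VV$. It is a
left $\VV$-module, where $v$ acts by post-composition with $v \otimes -$, and the
functors $\ev_x$ are $\VV$-linear for this action \cite[6.2.2 and 6.2.3]{Hin}.

The embedding $y \in \Fun_\VV(\CC_0, \PV(\CC_0))$ is defined by viewing $\CC_0$
as a bimodule over itself \cite[6.2.4]{Hin}. Thus $y(z)(x) = \CC_0(x, z)$, and
the action maps in both variables are given by composition. We need only the
following two properties, which reflect the two unit laws of $\CC_0$.

\begin{enumerate}
\item[(Y1)] The presheaf $y(x)$ is free on the identity
$u_x\colon \unit \to y(x)(x)$ \cite[6.2.6]{Hin}.
\item[(Y2)] The $\VV$-functor $y$ is fully faithful \cite[6.2.7]{Hin}.
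\end{enumerate}

\begin{lem}\label{yoneda}
We have $h_{y(x)} \cong \ev_x$, and $y(x)$ is atomic.
\end{lem}

\begin{proof}
Write $\lambda\colon v \otimes G(x) \cong (v \otimes G)(x)$ for the linear
structure of $\ev_x$, and put
\[
\eta_v := \lambda \circ (v \otimes u_x)\colon v \to (v \otimes y(x))(x).
\]
By (Y1), the presheaf $v \otimes y(x)$ is free on $\eta_v$. Lemma \ref{free} then
says that $\eta$ is the unit of an adjunction $t_{y(x)} \dashv \ev_x$. Let
$\varepsilon$ be its counit. We know that $\ev_x$ preserves colimits. Its
projection map at $v$ and $G$ is
\begin{align*}
\ev_x(v \otimes \varepsilon_G) \circ \eta_{v \otimes G(x)}
&\cong \ev_x(v \otimes \varepsilon_G) \circ \lambda \circ (v \otimes \eta_{G(x)}) \\
&\cong \lambda \circ \bigl(v \otimes (\ev_x(\varepsilon_G) \circ \eta_{G(x)})\bigr)
\cong \lambda,
\end{align*}
using in turn the associativity of $\lambda$, its naturality, and a triangle
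identity. In particular it is invertible.
\end{proof}

\section{Partial Adjunction}

We first prove Theorem \ref{C}, which is the heart of the paper. We then apply it
to the Yoneda embedding and obtain Theorem \ref{A}.

\subsection{The Universal Property}\label{sec-univ}

\begin{proof}[Proof of Theorem \ref{C}]
Abbreviate $t_x := t_{j(x)}$ and $h_x := h_{j(x)}$.

\emph{Step 1: $j^*$ is a conservative left adjoint.}
Both categories are presentable with point-wise colimits. Hence $j^*$ preserves
colimits, and has a right adjoint $j_*$ by the adjoint functor theorem
\cite[Corollary 5.5.2.9]{HTT}.

Let $\alpha\colon L \to L'$ be a map with $j^*\alpha$ invertible, and let
$\beta\colon R' \to R$ be the induced map of right adjoints. By linearity,
$\alpha t_x\colon L t_x \to L' t_x$ is invertible for every $x$. Passing to right
adjoints, so is $h_x \beta$. The $h_x$ are jointly conservative, so $\beta$ is
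invertible, and hence so is $\alpha$.

\emph{Step 2: evaluation is corepresented compatibly on both sides.}
Fix $x \in \CC_0$ and $d \in \DD$, and let $\eta$ be the unit of
$t_x \dashv h_x$. As $j(x)$ is atomic, we can define
\[
K := t_d \circ h_x \in \Fun^\LL_\VV(\CC, \DD),
\qquad
u := t_d(\eta_\unit)\colon d \to K(j(x)).
\]
We claim that, for all $L \in \Fun^\LL_\VV(\CC, \DD)$ and
$F \in \Fun_\VV(\CC_0, \DD)$, evaluating and pre-composing with $u$ gives
isomorphisms
\begin{align}
\hom(K, L) &\cong \hom(d, L(j(x))), \label{before} \\
\hom(j^*K, F) &\cong \hom(d, F(x)). \label{after}
\end{align}

The functors $t_x$ and $h_x$ lie in $\PrLV$, and their unit and counit are
$\VV$-linear. Pre-composition with them therefore gives an adjunction
\[
- \circ h_x\colon \Fun^\LL_\VV(\VV, \DD) \rightleftarrows
\Fun^\LL_\VV(\CC, \DD) :\! - \circ t_x
\]
whose unit at $t_d$ is $t_d \eta$. Under $\Fun^\LL_\VV(\VV, \DD) \cong \DD$, this
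is \eqref{before}.

For \eqref{after}, consider $h_x j \in \Fun_\VV(\CC_0, \VV)$. The map
\eqref{freemap} associated with $\eta_\unit\colon \unit \to h_x(j(x))$ is
\[
\CC_0(x, z) \to \CC_0(x, z) \otimes h_x(j(x))
\to h_x\bigl(\CC_0(x, z) \otimes j(x)\bigr) \to h_x(j(z)).
\]
Since $\eta$ is $\VV$-linear, the first two maps compose to $\eta_{\CC_0(x, z)}$.
The whole composite is thus the adjoint of the action map of $j$, which is
invertible because $j$ is fully faithful. So $h_x j$ is free on $\eta_\unit$.
Applying $t_d$, we see that $j^*K$ is free on $u$, and Lemma \ref{free} gives
\eqref{after}.

\emph{Step 3: conclusion.}
Let $\varepsilon\colon j^* j_* F \to F$ be the counit. The square
\begin{equation}\label{square}
\begin{tikzcd}
\hom(K, j_* F) \arrow[r, "\sim"] \arrow[d, "\wr"']
  & \hom(j^*K, F) \arrow[d, "\wr"] \\
\hom(d, (j^* j_* F)(x)) \arrow[r, "\varepsilon_x \circ -"]
  & \hom(d, F(x))
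\end{tikzcd}
\end{equation}
commutes, both composites being
$\varphi \mapsto \varepsilon_x \circ \varphi_{j(x)} \circ u$. The top map is the
adjunction isomorphism, and the vertical maps are \eqref{before} and
\eqref{after}. Hence the bottom map is an isomorphism. As $d$ and $x$ are
arbitrary, $\varepsilon$ is invertible. By a triangle identity, $j^*$ sends the
unit of $j^* \dashv j_*$ to an isomorphism, so the unit is invertible by Step 1.
\end{proof}

\subsection{Naturality}\label{sec-nat}

Let $\KK$ be the comma category of triples $(\CC_0, \DD, f)$ with
$\CC_0 \in \CatV$, $\DD \in \PrLV$ and $f\colon \CC_0 \to \chi(\DD)$. The space of
maps from $(\CC_0, \DD, f)$ to $(\CC'_0, \DD', f')$ is the pullback
\begin{equation}\label{comma}
\hom_\VV(\CC_0, \CC'_0) \times_{\hom_\VV(\CC_0, \chi(\DD'))}
\hom^\LL_\VV(\DD, \DD').
\end{equation}

\begin{proof}[Proof of Theorem \ref{A}]
By (Y2), Lemma \ref{yoneda} and the joint conservativity of the evaluations,
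Theorem \ref{C} applies to $y$. Passing to spaces of objects and using the
naturality of \eqref{chi} in $\DD$, we find that \eqref{partial} is an
isomorphism for each $\CC_0$ and $\DD$.

Let $\KK_0 \subset \KK$ be the full subcategory on the triples
$(\CC_0, \PV(\CC_0), y)$. For maps out of such a triple, the right leg of the
pullback \eqref{comma} is the isomorphism \eqref{partial}. The projection
$\KK_0 \to \CatV$ is therefore fully faithful, and it is essentially surjective
by definition. Its inverse is a section $\CatV \to \KK$ with values
$(\CC_0, \PV(\CC_0), y)$. Such a section is precisely a functor $\PV$ together
with a natural transformation $\mathrm{id}|_{\CatV} \Rightarrow \chi\PV$ whose
components are Hinich's embeddings.
\end{proof}

\section{Atomics--Presheaves Adjunction}\label{sec-at}

To prove Theorem \ref{B}, we make the atomic objects into a functor, and then
determine which components correspond to each other under \eqref{partial}.

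\begin{lem}\label{small}
The inclusions $\DD^\at \subset \chi(\DD)$ form a subfunctor
$(-)^\at\colon \PriLV \to \CatV$ of $\chi|_{\PriLV}$.
\end{lem}

\begin{proof}
Choose a regular cardinal $\kappa$ for which $\unit \in \VV$ is $\kappa$-compact.
If $d$ is atomic, then $\hom(d, -) \cong \hom(\unit, h_d(-))$ preserves
$\kappa$-filtered colimits. Thus $\DD^\at$ consists of $\kappa$-compact objects,
and is small. If moreover $L$ is internally left adjoint, then so is
$t_{Ld} \cong L t_d$. Thus $L$ preserves atomic objects.

Since $\DD^\at$ is a full $\VV$-subcategory, $\hom_\VV(\CC_0, \DD^\at)$ is the
union of the components of $\hom_\VV(\CC_0, \chi(\DD))$ consisting of
$\VV$-functors with atomic values. Consider the subcategory of $\KK$ on the
triples $(\DD^\at, \DD, \mathrm{incl})$ and the maps whose second component $L$
is internally left adjoint. The fiber of \eqref{comma} over such an $L$ is the
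space of factorizations of $\chi(L)|_{\DD^\at}$ through $(\DD')^\at$, which is
contractible. So this subcategory projects to $\PriLV$ by an equivalence, and the
inverse gives the subfunctor.
\end{proof}

\begin{prop}\label{criterion}
A morphism $L\colon \PV(\CC_0) \to \DD$ of $\PrLV$ is internally left adjoint if
and only if $L(y(x))$ is atomic for every $x \in \CC_0$.
\end{prop}

\begin{proof}
The condition is necessary by Lemmas \ref{yoneda} and \ref{small}. Suppose that
it holds, and let $R$ be the right adjoint of $L$. Then $h_{y(x)} R$ is the right
adjoint of $L t_{y(x)} \cong t_{L(y(x))}$, so it preserves colimits and has
invertible projection maps. By Lemma \ref{yoneda}, the functors $h_{y(x)}$ have
the same two properties and are jointly conservative. It follows that $R$
preserves colimits. Moreover, in \eqref{proj} with $R' = h_{y(x)}$, the first map
and the composite are invertible. Hence every $h_{y(x)}$ inverts the projection
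maps of $R$, which are therefore invertible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
For a morphism $f$ of $\CatV$, naturality gives
$\chi(\PV(f)) \circ y \cong y \circ f$, which has atomic values. By Proposition
\ref{criterion}, the functor $\PV$ lands in $\PriLV$. Each component of $y$
factors through the monomorphism $\PV(\CC_0)^\at \to \chi(\PV(\CC_0))$, so $y$
lifts uniquely to a natural transformation $\mathrm{id} \Rightarrow \PV(-)^\at$.
We obtain a commutative square
\[
\begin{tikzcd}[column sep=huge]
\hom^\iL_\VV(\PV(\CC_0), \DD) \arrow[r, "L \mapsto L^\at \circ y"] \arrow[d, hook]
  & \hom_\VV(\CC_0, \DD^\at) \arrow[d, hook] \\
\hom^\LL_\VV(\PV(\CC_0), \DD) \arrow[r, "\sim"]
  & \hom_\VV(\CC_0, \chi(\DD))
\end{tikzcd}
\]
where $\hom^\iL_\VV$ is the mapping space in $\PriLV$ and the bottom map is
\eqref{partial}. The vertical maps are inclusions of components, and these
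components correspond to each other by Proposition \ref{criterion}. The top map
is therefore an isomorphism, which means that $y$ is the unit of an adjunction
\cite[Proposition 5.2.2.8]{HTT}.
\end{proof}

\end{document}
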